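\documentclass{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathrm{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\begin{document}

\begin{frontmatter}

\title{Existence and Unimodality Thresholds for the Likelihood\\
of Large Toeplitz Covariance Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the maximum likelihood estimation of an $N\times N$ Toeplitz
covariance matrix from $K$ Gaussian snapshots when $K/N\to\gamma$. This
optimization problem is not convex and may have no solution. For
$\gamma>1/2$ and a true covariance with bounded condition number, we prove
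that with high probability the likelihood has exactly one critical point among
all positive definite Toeplitz matrices. This point is the global maximum, and
it is asymptotically efficient. The constant $1/2$ is optimal: for every
smaller $\gamma$, there are covariances with bounded condition number for
which the likelihood is unbounded with high probability. For $\gamma<1/4$,
this happens whatever the true covariance. The positive results come from a
theorem on general linear covariance models, which applies as soon as the
ratio of the sample size to the dimension stays above one.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Toeplitz covariance matrices describe stationary time series, as well as the
output of a uniform linear array illuminated by uncorrelated sources.
Estimating them is a basic step in spectral analysis, adaptive beamforming and
radar detection. One observes $K$ independent snapshots
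$x_1,\ldots,x_K\in\CC^N$ with the circular Gaussian law $\mathcal{CN}(0,T_0)$,
where $T_0>0$ belongs to the space $\mathcal T$ of Hermitian Toeplitz
matrices. The maximum likelihood (ML) estimator minimizes
\begin{equation}\label{eq:lik}
\log\det T+\frac1K\sum_{i=1}^K x_i^*T^{-1}x_i
\end{equation}
over the positive definite elements of $\mathcal T$.

Since the work of Burg, Luenberger and Wenger \cite{blw}, this minimization
has been carried out by iterative methods \cite{ms,dms}. Two difficulties
arise. First, the function \eqref{eq:lik} is not convex, so that the critical
point found by an algorithm need not be the ML estimator. Second, as shown by
Fuhrmann and Miller \cite{fm}, it is unbounded below whenever the data lie in
the range of a singular nonnegative Toeplitz matrix. The estimator is known to
exist with probability one when $K\geq N/2$ \cite{fb}. When $N$ is fixed and
$K\to\infty$, it is efficient and can be approximated in closed form
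\cite{lsl}.

For large arrays, however, $K$ is comparable to $N$, and often smaller.
Estimators obtained by averaging the diagonals of the sample covariance matrix
are well understood in this regime \cite{crz,vch}. To our knowledge, the basic
questions on the ML estimator have remained open. How many snapshots does it
typically need in order to exist? Is it then consistent? Can a local method be
trusted to find it?

The last two questions arise for every linear covariance model in the sense of
Anderson \cite{and}. The likelihood of such a model can have several modes
\cite{dr}, and algebraic methods have been designed to list its critical
points in small dimensions \cite{stz}. The closest work to ours is that of
Zwiernik, Uhler and Richards \cite{zur}. For $n$ real observations in
dimension $p$ with sample covariance matrix $S$, they use the concavity of the
log-likelihood on the region $\{0<\Sigma<2S\}$. This region contains the true
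covariance with high probability when $n/p$ tends to a limit larger than
$6+4\sqrt2\approx11.7$. Their argument applies to all linear models, but it
does not exclude modes outside the region. The general theory of \cite{mbm} on
the critical points of empirical risks deals with bounded parameter sets, and
requires many more observations than parameters.

We prove here that the Toeplitz likelihood has a single critical point with
high probability when $K/N\to\gamma>1/2$ and $T_0$ has a bounded condition
number (Theorem \ref{th:toep}). This point is asymptotically efficient
(Corollary \ref{cor:eff}). The constant $1/2$ cannot be lowered, even if one
asks only for existence, and below $1/4$ existence fails for every $T_0$
(Theorem \ref{th:fail}). For an individual sequence such as $T_0=I$, this
confines the transition to the interval $[1/4,1/2]$; we do not locate it
further. For general linear models with $\mathcal O(n)$ parameters satisfying
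an incoherence condition, we show that $n\geq(1+\varepsilon)p$ observations
exclude every spurious critical point whose norm is not exponentially large in
a power of $n$ (Theorem \ref{th:gen}).

The proof has three ingredients. One of the likelihood equations forces a
critical point to be close to a perturbation of the true covariance of small
rank. Such perturbations form a part of the model with a small entropy for the
spectral norm, on which the likelihood equations can be linearized uniformly.
Finally, in the Toeplitz case, very large critical points are excluded by
moving the poles of the associated autoregressive model.

\subsection*{Assumptions and Notations}

Let $y_1,\ldots,y_n\in\RR^p$ be independent with law $\mathcal N(0,\Sigma_0)$,
where $\Sigma_0>0$. Let $\mathcal L$ be a space of real symmetric matrices
with dimension $q\geq1$. The model consists of the positive definite elements
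of $\Sigma_0+\mathcal L$, and the ML estimator minimizes
\[
\log\det\Sigma+\frac1n\sum_{i=1}^n y_i^\T\Sigma^{-1}y_i
\]
on this set. The quantities $p$, $q$, $\Sigma_0$ and $\mathcal L$ depend on
$n$, and $n\to\infty$.

\begin{assumption}\label{a:dim}
There are constants $\varepsilon,A>0$ such that $n\geq(1+\varepsilon)p$ and
$q\leq An$.
\end{assumption}

We write $\|\cdot\|$ for the spectral norm, $\|\cdot\|_F$ for the Frobenius
norm, and $\ell=\log n$. Let
$L=\Sigma_0^{-1/2}\mathcal L\,\Sigma_0^{-1/2}$, let $G$ be a standard Gaussian
vector of the Euclidean space $(L,\|\cdot\|_F)$, and put
\[
\omega=\ell+\EE\|G\| .
\]

\begin{assumption}\label{a:inc}
There is a constant $\delta\in(0,1/2)$ such that $\omega\leq n^{1/2-\delta}$.
\end{assumption}

\begin{remark}
The covariance of $\sqrt{2/n}\,G$ is the Cram\'er-Rao bound for estimating
$\Sigma_0^{-1/2}\Sigma\Sigma_0^{-1/2}$. Assumption \ref{a:inc} thus asks that
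a Gaussian error of this size be small in spectral norm.
\end{remark}

\subsubsection*{Notations.}
We mostly use the variable $R=\Sigma_0^{-1/2}\Sigma\Sigma_0^{-1/2}$, which
ranges over $\mathcal M=\{R\in I+L:R>0\}$. Up to a constant, the function to
be minimized is
\[
F(R)=\log\det R+\tr(R^{-1}S),\qquad
S=\frac1n\sum_{i=1}^n\Sigma_0^{-1/2}y_iy_i^\T\Sigma_0^{-1/2}.
\]
Let $\Pi$ and $\Pi^\perp$ be the orthogonal projections on $L$ and on its
complement in the symmetric matrices. Let $\mathcal B$ be the unit ball of
$(L,\|\cdot\|_F)$. We set
\[
W=S-I,\qquad Z=\Pi W,\qquad M=R^{-1},\qquad X=M-I,
\]
and $\Psi(B,X)=MBM-B=BX+XB+XBX$.

Nets refer to the Frobenius norm. Positive constants $C,c$ may change from
line to line, and depend only on the constants in the hypotheses. Inequalities
are meant for $n$ large. An event holds \emph{with overwhelming probability}
(w.o.p.) if its complement has probability at most $\exp(-c\ell^2)$.

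\subsection*{Paper organization}
Section \ref{s:prel} gathers the deviation and covering bounds. The critical
points of general linear models are studied in Section \ref{s:gen}. Section
\ref{s:toep} treats the Toeplitz model on both sides of the threshold, and
Section \ref{s:second} gives the expansion of the estimator. Two proofs are
deferred to the appendices.

\section{Preliminary mathematical results}\label{s:prel}

The first lemma lists four known facts.

\begin{lemma}\label{l:known}
\begin{enumerate}
\item[(a)] \cite[Th.~II.13]{ds} Under Assumption \ref{a:dim}, there is a
constant $s>0$ such that $sI\leq S\leq9I$ with probability at least
$1-2e^{-cn}$.
\item[(b)] \cite[Ex.~2.12]{blm} For a deterministic symmetric matrix $Y$ and
$t>0$,
\[
\PP\Bigl(|\tr(YW)|>2\|Y\|_F\bigl(\sqrt{t/n}+t/n\bigr)\Bigr)\leq2e^{-t}.
\]
\item[(c)] (Sudakov's inequality and its dual, \cite[\S3.3]{lt}) For every
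$u>0$, the set $\{\Pi(vv^\T):\|v\|=1\}$ has a $u$-net with at most
$\exp(C\omega^2/u^2)$ elements, and $\mathcal B$ can be covered by at most
$\exp(C\omega^2/u^2)$ balls of radius $u$ for the spectral norm.
\item[(d)] (\cite{war}, \cite[Cor.~2.1]{gj}) A family of $m\geq q$ polynomials
of degree at most $d$ on $\RR^q$ takes at most $(8edm/q)^q$ sign patterns in
$\{-1,0,1\}^m$.
\end{enumerate}
\end{lemma}

On the event in (a), we have $\|W\|_F\leq8\sqrt p\leq n$. We say that a
deterministic set of symmetric matrices is \emph{tame} if it has an
$n^{-2}$-net with at most $\exp(Cn\ell)$ elements.

\begin{lemma}\label{l:tame}
Let Assumption \ref{a:dim} hold, and let
\[
\mathcal X=\{R^{-1}-I:\ R\in\mathcal M,\ \|R^{-1}-I\|_F\leq n\}.
\]
As $(B,X)$ ranges over $\mathcal B\times\mathcal X$, each of the matrices $B$,
$B^2$, $X$, $X^2$, $\Pi^\perp X$ and $\Psi(B,X)$ ranges over a tame set.
\end{lemma}

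\begin{proof}
Consider on $I+L\simeq\RR^q$ the polynomials
$\operatorname{adj}(R)_{ij}-t\det R$, where $i,j\leq p$ and
$t\in n^{-8}\mathbb Z\cap[-2n,2n]$. Their degrees are at most $p$, and their
number is between $q$ and $n^C$. Since $\det R>0$ on $\mathcal M$, their signs
determine each entry of $X\in\mathcal X$ up to $n^{-8}$. By Lemma
\ref{l:known}(d), $\mathcal X$ has an $n^{-6}$-net with at most $\exp(Cq\ell)$
elements. So does $\mathcal B$, by the usual volume bound. The six maps are
$Cn^2$-Lipschitz on $\mathcal B\times\mathcal X$, and the result follows.
\end{proof}

The next lemma is proven by chaining in \ref{app:chain}.

\begin{lemma}\label{l:unif}
Let Assumption \ref{a:dim} hold, and let $\mathcal Y$ be tame.
\begin{enumerate}
\item[(a)] W.o.p., $|\tr(YW)|\leq C\ell(\|Y\|_F+1/n)$ for all
$Y\in\mathcal Y$.
\item[(b)] Let $r\geq1$ and $\ell\leq h\leq\sqrt n$. Assume that
$\|Y\|_F\leq r$ on $\mathcal Y$, and that for every $u\in(0,1]$, the set
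$\mathcal Y$ has a $ur$-net with at most $\exp(h^2/u^2)$ elements. Then
w.o.p.,
\[
\sup_{Y\in\mathcal Y}|\tr(YW)|\leq C\ell rh/\sqrt n .
\]
\end{enumerate}
\end{lemma}

We have $\|Z\|_F=\sup_{B\in\mathcal B}\tr(BW)$ and
$v^\T Zv=\tr(\Pi(vv^\T)W)$. Under Assumptions \ref{a:dim} and \ref{a:inc},
Lemmas \ref{l:known}(c) and \ref{l:unif} therefore give, w.o.p.,
\begin{equation}\label{eq:Z}
\|Z\|_F\leq C\ell,\qquad \|Z\|\leq C\ell\omega/\sqrt n .
\end{equation}

\section{Linear Covariance Models: First Order Behavior}\label{s:gen}

Let us first explain the argument. For $B\in L$, the derivative of $F$ is
$DF(R)[B]=\tr(B(M-MSM))$. This can be written
\begin{equation}\label{eq:grad}
-DF(R)[B]=\tr\bigl(B(X+X^2+Z)\bigr)+\tr\bigl(\Psi(B,X)W\bigr).
\end{equation}
If the products could be neglected, the likelihood equations would give
$X\approx-Z$. But $\|W\|$ is of order one, and an arbitrary critical point has
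no reason to be near $I$. We shall use only the two equations that correspond
to $B=R-I$ and $B=Z$. Their sum says that $\|X+Z\|_F^2$ equals a few remainder
terms. These terms turn out to be uniformly small, even where $R$ has very
large eigenvalues.

\begin{theorem}\label{th:gen}
Let Assumptions \ref{a:dim} and \ref{a:inc} hold. Then w.o.p., $F$ has a
unique global minimizer $\widehat R$ on $\mathcal M$, and $\widehat R$ is the
only critical point of $F$ such that $\|R\|\leq\exp(n^\delta)$. Moreover,
$\|\widehat R-I\|\leq n^{-\delta/5}$.
\end{theorem}

Both assumptions are in force in the remainder of this section.

\subsection*{Reduction to perturbations of small rank}

\begin{lemma}\label{l:apriori}
There is a constant $C_1\geq1$ such that, with $\rho=C_1\ell$, the following
holds w.o.p. Every critical point of $F$ satisfies $\|X\|_F\leq\rho$. The
sublevel sets of $F$ are compact, and every global minimizer satisfies
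$\log\|R\|\leq C\ell^2$.
\end{lemma}

\begin{proof}
For $B=R-I$, we have $BM=-X$ and $MBM=-(X+X^2)$. The equation $DF(R)[B]=0$
becomes
\begin{equation}\label{eq:first}
\tr(X^2S)=-\tr(XW).
\end{equation}
Since $S\geq sI$, this gives $\|X\|_F\leq\|W\|_F/s\leq8\sqrt p/s\leq n$, so
that $X\in\mathcal X$. Lemmas \ref{l:tame} and \ref{l:unif}(a) then turn
\eqref{eq:first} into $s\|X\|_F^2\leq C\ell(\|X\|_F+1/n)$, which is the first
assertion.

Let $r_1,\ldots,r_p$ be the eigenvalues of $R$. Compactness follows from
$F(R)\geq\sum_j(\log r_j+s/r_j)$. A global minimizer is a critical point, and
the inequality $F(R)\leq F(I)$ reads
\[
\sum_j\bigl(\log r_j+r_j^{-1}-1\bigr)\leq-\tr(XW)\leq C\ell^2 .
\]
All the terms of the sum are nonnegative, which proves the last assertion.
\end{proof}

Put $k=\lceil4\rho^2\rceil$, and suppose that $\|X\|_F\leq\rho$. If $r_j>2$,
then $|r_j^{-1}-1|>1/2$. If $r_j\leq2$, then $|r_j-1|\leq2|r_j^{-1}-1|$. Hence
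$R$ has at most $k$ eigenvalues larger than $2$, and
\begin{equation}\label{eq:rank}
R=I+P+E,\qquad\operatorname{rank}P\leq k,\qquad\|E\|_F\leq2\rho .
\end{equation}
With $\tau=n^\delta$, define the deterministic set
\[
\mathcal R=\{R\in\mathcal M:\ \|R^{-1}-I\|_F\leq\rho,\ \|R\|\leq e^\tau\}.
\]

\begin{lemma}\label{l:cells}
For every $u\in(0,1]$, the set $\mathcal R$ can be partitioned into at most
$\exp(C\omega^2\rho^2(\tau+u^{-2}))$ cells with diameter at most $u$ for the
spectral norm.
\end{lemma}

\begin{proof}
By \eqref{eq:rank}, the difference $\Delta$ of two elements of $\mathcal R$
lies within Frobenius distance $4\rho$ of a matrix of rank at most $2k$.
Separating its $2k$ largest singular values from the others, we obtain
\begin{equation}\label{eq:two}
\|\Delta\|_F^2\leq2k\|\Delta\|^2+16\rho^2 .
\end{equation}
Consider a subset of $\mathcal R$ with Frobenius diameter at most $D$. By
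Lemma \ref{l:known}(c), it can be split into $\exp(C\omega^2D^2/\eta^2)$ parts
with spectral diameter at most $\eta$. If $D\geq12\rho$ and
$\eta=D/(4\sqrt k)$, then \eqref{eq:two} shows that these parts have Frobenius
diameter at most $D/2$. Halving the diameter thus multiplies the number of
parts by at most $\exp(C\omega^2k)$. Starting from $D=2\sqrt p\,e^\tau$, we
reach $D\leq12\rho$ after at most $C\tau$ steps. A last splitting with
$\eta=u$ ends the proof.
\end{proof}

\subsection*{Uniform control of the remainder terms}

\begin{proposition}\label{p:rem}
W.o.p., for all $R\in\mathcal R$ and all $B\in\mathcal B$, the quantities
\[
\tr(X^2W),\qquad\tr\bigl((\Pi^\perp X)W\bigr),\qquad
\tr\bigl(\Psi(B,X)W\bigr),\qquad\tr(B^2W)
\]
are bounded in absolute value by $\epsilon_n=C\ell^5n^{-\delta/2}$.
\end{proposition}

\begin{proof}
Let $R,R'$ belong to the same cell of Lemma \ref{l:cells}, and put
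$\Delta=R-R'$. Since $\|M\|,\|M'\|\leq2\rho$, the resolvent identity
$X-X'=-M\Delta M'$ gives $\|X-X'\|\leq4\rho^2u$. It also gives
\[
X-X'+\Delta=-X\Delta M'-\Delta X' .
\]
We have $\Delta\in L$, $\|\Delta\|\leq u$ and $\|X\|_F,\|X'\|_F\leq\rho$.
Therefore
\[
\|\Pi^\perp X-\Pi^\perp X'\|_F\leq3\rho^2u .
\]
Let now $B,B'\in\mathcal B$ satisfy $\|B-B'\|\leq u$. In each product, we
bound the increment in spectral norm and one other factor in Frobenius norm.
This yields
\begin{gather*}
\|X^2-X'^2\|_F\leq8\rho^3u,\qquad\|B^2-B'^2\|_F\leq2u,\\
\|\Psi(B,X)-\Psi(B',X')\|_F\leq C\rho^3u .
\end{gather*}
The matrices $X^2$, $\Pi^\perp X$, $\Psi(B,X)$ and $B^2$ have Frobenius norm
at most $3\rho^2$, and they range over tame sets. By Lemmas \ref{l:cells} and
\ref{l:known}(c), these sets satisfy the hypothesis of Lemma \ref{l:unif}(b)
with $r=C\rho^3$ and $h=C\omega\rho\sqrt\tau$. Finally, Assumption \ref{a:inc}
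gives $h/\sqrt n\leq C\ell n^{-\delta/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gen}]
We work on the event where Lemma \ref{l:known}(a), \eqref{eq:Z}, Lemma
\ref{l:apriori} and Proposition \ref{p:rem} hold. A global minimizer exists.
The set $\mathcal R$ contains all the global minimizers, and all the critical
points with $\|R\|\leq e^\tau$.

Let $R\in\mathcal R$ be a critical point. As
$\tr(XW)=\tr(XZ)+\tr((\Pi^\perp X)W)$, Equation \eqref{eq:first} gives
\[
\|X\|_F^2+\tr(XZ)=-\tr(X^2W)-\tr\bigl((\Pi^\perp X)W\bigr)\leq2\epsilon_n .
\]
Equation \eqref{eq:grad} with $B=Z$ gives
\[
\|Z\|_F^2+\tr(XZ)=-\tr(ZX^2)-\tr\bigl(\Psi(Z,X)W\bigr)
\leq\rho^2\|Z\|+\epsilon_n\|Z\|_F .
\]
Adding these inequalities and using \eqref{eq:Z}, we get
$\|X+Z\|_F^2\leq C\ell^6n^{-\delta/2}$. It follows that
$\|X\|\leq C\ell^3n^{-\delta/4}$, hence $\|R-I\|\leq n^{-\delta/5}$.

It remains to show that there is at most one such point. We have
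\[
D^2F(R)[B,B]=2\tr(MBMBMS)-\tr(MBMB).
\]
At $R=I$, this equals
$\|B\|_F^2+2\tr(B^2W)\geq(1-2\epsilon_n)\|B\|_F^2$. Since $\|S\|\leq9$,
replacing $I$ by $R$ changes it by at most $C\|R-I\|\,\|B\|_F^2$ when
$\|R-I\|\leq1/2$. There is thus a constant $c_0\in(0,1/2)$ such that
\begin{equation}\label{eq:convex}
D^2F(R)[B,B]\geq\tfrac12\|B\|_F^2\qquad
\text{for }B\in L,\ R\in\mathcal M,\ \|R-I\|\leq c_0 .
\end{equation}
This set of matrices $R$ is convex, so it contains at most one critical point.
\end{proof}

\section{The Toeplitz Maximum Likelihood Estimator}\label{s:toep}

\subsection*{Real form of the model}

We return to \eqref{eq:lik}, and use the classical reduction of
centro-Hermitian matrices to real ones \cite{lee}. Let $e_0,\ldots,e_{N-1}$ be
the canonical basis, let $J$ be the matrix that reverses the coordinates, and
let $V=\{v\in\CC^N:J\bar v=v\}$. The Hermitian product is real on $V$, and
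$\CC^N=V\oplus\imath V$. Every $T\in\mathcal T$ satisfies $J\bar TJ=T$, hence
is real symmetric in an orthonormal basis of $V$.

Write $x_i=(y_{2i-1}+\imath y_{2i})/\sqrt2$ with $y_j\in V$. The $y_j$ are
independent real Gaussian vectors with covariance $T_0$, and \eqref{eq:lik}
equals $\log\det T+(2K)^{-1}\sum_jy_j^*T^{-1}y_j$. We thus have a linear
covariance model with
\[
p=N,\qquad n=2K,\qquad q=2N-1 .
\]

\subsection*{Unimodality above the threshold}

\begin{theorem}\label{th:toep}
Assume that $K/N\to\gamma\in(1/2,\infty)$, and that the condition number of
$T_0$ is bounded by a constant $\kappa$. Then w.o.p., the function
\eqref{eq:lik} has exactly one critical point $\widehat T$ on
$\{T\in\mathcal T:T>0\}$, and $\widehat T$ is its global minimizer.
\end{theorem}

The sublevel sets being compact, any descent method whose accumulation points
are critical then converges to $\widehat T$ from every starting point. To
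remove the norm restriction of Theorem \ref{th:gen}, we use the following
proposition, proven in \ref{app:poles}.

\begin{proposition}\label{p:poles}
In the setting of Theorem \ref{th:toep}, w.o.p., every critical point
satisfies $\log\|R\|\leq C\ell^3$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:toep}]
Assumption \ref{a:dim} holds. By Theorem \ref{th:gen} and Proposition
\ref{p:poles}, it is enough to check that
\begin{equation}\label{eq:omega}
\omega\leq C\ell .
\end{equation}
Let $G_0=[t_{j-l}]$ be a standard Gaussian vector of
$(\mathcal T,\|\cdot\|_F)$. Its spectral norm is at most the supremum of
$|\sum_{|j|<N}t_je^{\imath j\theta}|$. At each $\theta$, this trigonometric
polynomial is a centered Gaussian variable with variance
$N^{-1}+2\sum_{j=1}^{N-1}(N-j)^{-1}\leq C\ell$. By Bernstein's inequality, its
supremum is at most twice its maximum over $CN$ equally spaced points. Hence
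$\EE\|G_0\|\leq C\ell$.

Now $G=T_0^{-1/2}G'T_0^{-1/2}$, where $G'$ is a centered Gaussian vector of
$\mathcal T$. Since $\|T_0^{-1/2}TT_0^{-1/2}\|_F\geq\|T\|_F/\|T_0\|$, the
covariance of $G'$ is at most that of $\|T_0\|G_0$. The latter thus has the
law of $G'$ plus an independent centered vector. Jensen's inequality gives
$\EE\|G\|\leq\kappa\,\EE\|G_0\|$, which proves \eqref{eq:omega}.
\end{proof}

\subsection*{Non-existence below the threshold}

\begin{theorem}\label{th:fail}
Let $\mathcal U$ be the event that \eqref{eq:lik} is unbounded below.
\begin{enumerate}
\item[(a)] For all $N\geq2$, $K\geq1$ and all positive definite
$T_0\in\mathcal T$,
\[
\PP(\mathcal U)\geq2^{-(N-1)}\sum_{j=2K}^{N-1}\binom{N-1}{j}.
\]
In particular, if $K/N\to\gamma<1/4$, then $\PP(\mathcal U)\geq1-e^{-cN}$
uniformly in $T_0$.
\item[(b)] Assume that $K/N\to\gamma<1/2$. There is $a\in(0,1)$, depending
only on $\gamma$, such that $\PP(\mathcal U)\geq1-e^{-cN}$ for
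\[
T_0=I-(1-a)(e_0e_{N-1}^*+e_{N-1}e_0^*).
\]
This Toeplitz matrix has condition number at most $2/a$.
\end{enumerate}
\end{theorem}

As in the study of logistic regression \cite{cs}, the question is reduced to
the intersection of a random subspace with a cone. Let
\[
b(\theta)=\bigl[e^{\imath(j-(N-1)/2)\theta}\bigr]_{j=0}^{N-1}\in V .
\]
For $v\in V$, the function $v(\theta)=b(\theta)^*v$ is real. The following
lemma is a form of the criterion of \cite{fm}.

\begin{lemma}\label{l:alt}
Let $\theta_0<\cdots<\theta_{N-1}\leq\theta_0+2\pi$. Assume that some $v\in V$
is orthogonal to $y_1,\ldots,y_n$ and satisfies $(-1)^jv(\theta_j)>0$ for all
$j$. Then $\mathcal U$ occurs.
\end{lemma}

\begin{proof}
The function $v(\cdot)$ has $N-1$ zeros $\varphi_j$ which are distinct modulo
$2\pi$. The Toeplitz matrix $T=\sum_jb(\varphi_j)b(\varphi_j)^*$ has rank
$N-1$, and its range $v^\perp$ contains the data. Evaluate \eqref{eq:lik} at
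$T+tI$ and let $t\downarrow0$. The second term stays bounded, while the first
tends to $-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fail}]
(a) Subtracting from $T_0$ a suitable positive multiple of $b(0)b(0)^*$ leaves
a nonnegative Toeplitz matrix of rank $N-1$. By Carath\'eodory's theorem
\cite[Ch.~4]{gs}, such a matrix is a positive combination of $N-1$ matrices
$b(\theta)b(\theta)^*$. Hence
\[
T_0=\sum_{j=0}^{N-1}w_j\,b(\theta_j)b(\theta_j)^*,\qquad w_j>0,
\]
with nodes $0=\theta_0<\cdots<\theta_{N-1}<2\pi$, which are distinct because
$T_0$ is invertible. We can thus write
$y_i=\sum_j\sqrt{w_j}\,g_{ij}b(\theta_j)$ with independent standard real
Gaussian variables $g_{ij}$.

The vectors $\xi_j=(-1)^j[g_{ij}]_{i=1}^n$ are independent and standard
Gaussian in $\RR^n$. Suppose that the origin is interior to their convex hull.
Then $\sum_jt_j\xi_j=0$ for some $t_j>0$. The $b(\theta_j)$ form a basis of
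$V$, so there is $v\in V$ such that $\sqrt{w_j}\,v(\theta_j)=(-1)^jt_j$, and
Lemma \ref{l:alt} applies to $v$. By Wendel's theorem \cite{wen}, the $N$
vectors $\xi_j$ lie in a common half-space bounded by a hyperplane through the
origin with probability $2^{-(N-1)}\sum_{j<n}\binom{N-1}{j}$. This proves the
bound. The last assertion of (a) follows from Hoeffding's inequality.

(b) The eigenvalues of $T_0$ are $a$, $2-a$ and $1$. The first one has the
eigenvector $v_0=(e_0+e_{N-1})/\sqrt2\in V$. With $\theta_j=2\pi j/(N-1)$, we
have $v_0(\theta_j)=(-1)^j\sqrt2$. Consider the open convex cone
\[
\mathcal C=\{z\in V:\ (-1)^jb(\theta_j)^*T_0^{-1/2}z>0
\ \text{for }0\leq j<N\},
\]
and let $H$ be the span of the vectors $T_0^{-1/2}y_i$. This is a uniformly
distributed subspace of $V$ with codimension $m=N-2K$. By Lemma \ref{l:alt},
$\mathcal U$ occurs if $H^\perp$ meets $\mathcal C$. Otherwise, by separation,
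$H$ contains a unit vector of the polar cone $\mathcal C^\circ$.

Let $g$ be standard Gaussian in $V$. Gordon's theorem \cite{gor} bounds the
probability that $H$ contains such a vector by $\exp(-(\sqrt{m-1}-w)^2/2)$,
provided $w<\sqrt{m-1}$, where
\[
w=\EE\sup_{z\in\mathcal C^\circ,\,\|z\|=1}g^*z\leq\EE\dist(g,\mathcal C).
\]
To bound $w$, note that $b(\theta)^*T_0^{-1}b(\theta)\leq N+2/a\leq2N$. Given
$\beta>0$, let
\[
\mathcal D=\{z\in V:\ |b(\theta_j)^*T_0^{-1/2}z|<\beta\sqrt{2N}
\ \text{for }0\leq j<N\}.
\]
By \v Sid\'ak's inequality \cite{sid}, the Gaussian measure of an intersection
of symmetric slabs is at least the product of their measures. Hence
$\PP(g\in\mathcal D)\geq\pi_\beta^N$, where $\pi_\beta$ is the standard
Gaussian measure of $(-\beta,\beta)$. The vector
$z_0=\beta\sqrt N\,T_0^{1/2}v_0$ satisfies $z_0+\mathcal D\subset\mathcal C$
and $\|z_0\|^2=a\beta^2N$. As $\mathcal D$ is symmetric,
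\[
\PP(g\in\mathcal C)\geq e^{-\|z_0\|^2/2}\,\PP(g\in\mathcal D)
\geq e^{-a\beta^2N/2}\pi_\beta^N .
\]
Put $\eta=(1-2\gamma)/8$. Choosing $\beta$ large and then $a$ small, we make
the right hand side at least $e^{-\eta N}$. On the other hand, Gaussian
concentration for the $1$-Lipschitz function $\dist(\cdot,\mathcal C)$ gives
$\PP(g\in\mathcal C)\leq\exp(-(\EE\dist(g,\mathcal C))^2/2)$. Therefore
$w\leq\sqrt{2\eta N}=\frac12\sqrt{(1-2\gamma)N}$. Since $m/N\to1-2\gamma$,
this concludes the proof.
\end{proof}

Part (b) also shows that the condition $n\geq(1+\varepsilon)p$ of Theorem
\ref{th:gen} cannot be replaced by $n\geq(1-\varepsilon)p$, since the bound
\eqref{eq:omega} holds for this example.

\section{Second Order Analysis of the Estimator}\label{s:second}

\begin{theorem}\label{th:second}
Let Assumptions \ref{a:dim} and \ref{a:inc} hold. Then w.o.p.,
\[
\|\widehat R-I-Z\|_F\leq C\ell^2\omega/\sqrt n
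\qquad\text{and}\qquad
\|\widehat R-I\|\leq C\ell^2\omega/\sqrt n .
\]
\end{theorem}

Together with \eqref{eq:omega}, this gives the following result.

\begin{corollary}\label{cor:eff}
In the setting of Theorem \ref{th:toep}, w.o.p.,
\[
\bigl\|T_0^{-1/2}(\widehat T-T_0)T_0^{-1/2}-Z\bigr\|_F
\leq C\frac{\log^3N}{\sqrt N},\qquad
\frac{\|\widehat T-T_0\|}{\|T_0\|}\leq C\frac{\log^3N}{\sqrt N}.
\]
\end{corollary}

\begin{remark}[Efficiency]
For $B\in L$, the variable $\tr(BZ)=\tr(BW)$ is centered with variance
$2\|B\|_F^2/n$. The Fisher information at $R=I$ is the quadratic form
$n\|B\|_F^2/2$. The covariance of $Z$ is therefore exactly the Cram\'er-Rao
bound. In the Toeplitz case, $\EE\|Z\|_F^2=2q/n\to2/\gamma$, while the
remainder in Corollary \ref{cor:eff} tends to zero. This is the sense in which
$\widehat T$ is efficient. Note that $Z$ depends on the unknown $T_0$ through
the projection $\Pi$.
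\end{remark}

\begin{proof}[Proof of Theorem \ref{th:second}]
Let $R_1=I+Z$ and $X_1=R_1^{-1}-I$. By \eqref{eq:Z} and Theorem \ref{th:gen},
both $R_1$ and $\widehat R$ belong to the convex set on which
\eqref{eq:convex} holds. Since $DF(\widehat R)=0$,
\[
\|\widehat R-R_1\|_F\leq2\sup_{B\in\mathcal B}|DF(R_1)[B]| .
\]
We bound the two terms of \eqref{eq:grad}. From $X_1=-ZR_1^{-1}$ and
$X_1+Z=Z^2R_1^{-1}$, we get
\[
\|X_1+X_1^2+Z\|_F\leq C\|Z\|\,\|Z\|_F\leq C\ell\|Z\| .
\]
Moreover, $X_1\in\mathcal X$ and $\|\Psi(B,X_1)\|_F\leq C\|Z\|$. Lemmas
\ref{l:tame} and \ref{l:unif}(a) then give
$|\tr(\Psi(B,X_1)W)|\leq C\ell(\|Z\|+1/n)$ for all $B\in\mathcal B$. Both
assertions now follow from \eqref{eq:Z}.
\end{proof}

\appendix

\section{Proof of Lemma \ref{l:unif}}\label{app:chain}

(a) Apply Lemma \ref{l:known}(b) to every point of an $n^{-2}$-net of
$\mathcal Y$, with $t=C'n\ell$ and $C'$ large. W.o.p., all these points
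satisfy $|\tr(YW)|\leq C\ell\|Y\|_F$. Since $\|W\|_F\leq n$, passing from the
net to $\mathcal Y$ changes $\tr(YW)$ by at most $1/n$.

(b) Let $u_j=2^{-j}$, and let $j_*\leq C\ell$ be the largest $j$ such that
$u_j\geq h/\sqrt n$. Let $\mathcal N_0=\{0\}$, and for $1\leq j\leq j_*$, let
$\mathcal N_j$ be a $u_jr$-net as in the statement. Given $Y\in\mathcal Y$,
denote by $Y_j$ a nearest point of $\mathcal N_j$.

The increments $Y_j-Y_{j-1}$ have Frobenius norm at most $3u_jr$, and they
take at most $\exp(2h^2/u_j^2)$ values. Apply Lemma \ref{l:known}(b) with
$t=3h^2/u_j^2\leq3n$. Outside an event of probability at most $2e^{-h^2}$, all
these increments satisfy
\[
|\tr((Y_j-Y_{j-1})W)|\leq Crh/\sqrt n .
\]
The last difference $Y-Y_{j_*}$ has norm at most $2rh/\sqrt n$. It belongs to
the set $\mathcal Y-\mathcal N_{j_*}$, which is tame because
$\mathcal N_{j_*}$ has at most $e^n$ elements. By (a), its contribution is at
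most $C\ell rh/\sqrt n$. Summing over $j$ and recalling that $h\geq\ell$, we
obtain the result.

\section{Proof of Proposition \ref{p:poles}}\label{app:poles}

We use three classical facts. Let
\[
Q(z)=\sum_{j=0}^{N-1}a_jz^j=a_0\prod_{j=1}^{N-1}(1-z_jz),
\qquad a_0>0,\quad|z_j|<1 .
\]
Put $f(\theta)=|Q(e^{\imath\theta})|^{-2}$, and let $T(Q)$ be the $N\times N$
matrix with entries
$(2\pi)^{-1}\int_0^{2\pi}e^{-\imath(j-l)\theta}f(\theta)\,d\theta$. First,
every positive definite element of $\mathcal T$ is of the form $T(Q)$. Second,
\begin{equation}\label{eq:det}
\det T(Q)^{-1}=a_0^{2N}\prod_{j,l}(1-z_j\bar z_l);
\end{equation}
see \cite{gs} for these two facts. Third, by the Gohberg-Semencul formula
\cite{gse},
\begin{equation}\label{eq:gs}
T(Q)^{-1}=\Lambda_1\Lambda_1^*-\Lambda_2\Lambda_2^*,
\end{equation}
where $\Lambda_1$ and $\Lambda_2$ are the lower triangular Toeplitz matrices
with first columns $(a_0,\ldots,a_{N-1})$ and
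$(0,\bar a_{N-1},\ldots,\bar a_1)$.

By scaling, we may assume that $\|T_0\|=1$. We work on the event of Lemmas
\ref{l:known}(a) and \ref{l:apriori}, whose proofs use only Assumption
\ref{a:dim}. Let $T=T(Q)$ be a critical point. Then $\|T^{-1}\|\leq C\ell$,
and the matrix $\widetilde S=T_0^{1/2}ST_0^{1/2}$ satisfies
$\tr\widetilde S\leq9N$. By \eqref{eq:gs}, the first column of $T^{-1}$ is
$a_0[a_j]_j$, so that
\[
\sum_j|a_j|^2=\frac{\|T^{-1}e_0\|^2}{e_0^*T^{-1}e_0}\leq\|T^{-1}\| .
\]

We first show that the $z_j$ are not too close to the unit circle. For $t$
near $0$, put $Q_t(z)=Q(e^{-t}z)$ and $T^{(t)}=T(Q_t)$. This is a smooth curve
of positive definite Toeplitz matrices, along which the derivative of $a_j$ at
$t=0$ is $-ja_j$. The norm of a triangular Toeplitz matrix is at most the sum
of the moduli of the entries of its first column. Hence \eqref{eq:gs} shows
that the derivative of $(T^{(t)})^{-1}$ at $0$ has norm at most
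$4N^2\|T^{-1}\|$. Since $T$ is critical, \eqref{eq:det} gives
\[
\sum_{j,l}\frac{2z_j\bar z_l}{1-z_j\bar z_l}
=\frac{d}{dt}\Big|_{t=0}\log\det(T^{(t)})^{-1}
=\frac{d}{dt}\Big|_{t=0}\tr\bigl((T^{(t)})^{-1}\widetilde S\bigr)\leq N^4 .
\]
Add $1$ to each term of the sum. The terms become
$(1+z_j\bar z_l)/(1-z_j\bar z_l)$, and they have positive real parts. Keeping
those with $j=l$, we obtain
\[
\sum_j\frac1{1-|z_j|}\leq2\sum_j\frac{1+|z_j|^2}{1-|z_j|^2}\leq4N^4 .
\]
Consequently $|(\log f)'|\leq8N^4\leq N^5$. There is thus an interval
$\mathcal I$ of length $N^{-5}$ on which
$f\geq e^{-1}\max f\geq e^{-1}\|T\|$.

Next, $R$ has at most $k\leq C\ell^2$ eigenvalues larger than $2$. Hence
$v^*Tv\leq2v^*T_0v$ on a subspace of $\CC^N$ with codimension at most $k$.
This subspace contains a unit vector $v$ supported by the first $k+1$
coordinates. With $\phi(\theta)=\sum_{j=0}^kv_je^{\imath j\theta}$, we get
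\begin{equation}\label{eq:filter}
2\geq v^*Tv=\frac1{2\pi}\int_0^{2\pi}|\phi|^2f\,d\theta
\geq\frac{\|T\|}{2\pi e}\int_{\mathcal I}|\phi|^2\,d\theta .
\end{equation}
Let $\eta=N^{-5}/(k+1)$. For any $\theta$, the $k+1$ points
$e^{\imath(\theta+j\eta)}$, $0\leq j\leq k$, are at mutual distances at least
$2\eta/\pi$. Lagrange interpolation at these points gives
\[
1\leq\max|\phi|^2\leq(k+1)(\pi/\eta)^{2k}\sum_{j=0}^k|\phi(\theta+j\eta)|^2 .
\]
Integrating over the first subinterval of $\mathcal I$ of length $\eta$, we
find that $\int_{\mathcal I}|\phi|^2\,d\theta\geq\exp(-Ck\ell)$. By
\eqref{eq:filter}, $\|R\|\leq\kappa\|T\|\leq\exp(C\ell^3)$, and the
proposition is proven.

\begin{thebibliography}{99}

\bibitem{and} T.~W. Anderson. Asymptotically efficient estimation of
covariance matrices with linear structure. \emph{Ann. Statist.}, 1:135--141,
1973.

\bibitem{blm} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration
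Inequalities}. Oxford University Press, 2013.

\bibitem{blw} J.~P. Burg, D.~G. Luenberger and D.~L. Wenger. Estimation of
structured covariance matrices. \emph{Proc. IEEE}, 70:963--974, 1982.

\bibitem{crz} T.~T. Cai, Z.~Ren and H.~H. Zhou. Optimal rates of convergence
for estimating Toeplitz covariance matrices. \emph{Probab. Theory Related
Fields}, 156:101--143, 2013.

\bibitem{cs} E.~J. Cand\`es and P.~Sur. The phase transition for the existence
of the maximum likelihood estimate in high-dimensional logistic regression.
\emph{Ann. Statist.}, 48:27--42, 2020.

\bibitem{ds} K.~R. Davidson and S.~J. Szarek. Local operator theory, random
matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach
Spaces}, vol.~I, pages 317--366. North-Holland, 2001.

\bibitem{dms} A.~Dembo, C.~L. Mallows and L.~A. Shepp. Embedding nonnegative
definite Toeplitz matrices in nonnegative definite circulant matrices, with
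application to covariance estimation. \emph{IEEE Trans. Inform. Theory},
35:1206--1212, 1989.

\bibitem{dr} M.~Drton and T.~S. Richardson. Multimodality of the likelihood in
the bivariate seemingly unrelated regressions model. \emph{Biometrika},
91:383--392, 2004.

\bibitem{fb} D.~R. Fuhrmann and T.~A. Barton. New results in the existence of
complex covariance estimates. In \emph{Proc. 26th Asilomar Conference on
Signals, Systems and Computers}, 1992.

\bibitem{fm} D.~R. Fuhrmann and M.~I. Miller. On the existence of
positive-definite maximum-likelihood estimates of structured covariance
matrices. \emph{IEEE Trans. Inform. Theory}, 34:722--729, 1988.

\bibitem{gse} I.~Gohberg and A.~Semencul. On the inversion of finite Toeplitz
matrices and their continuous analogs. \emph{Mat. Issled.}, 7:201--223, 1972.

\bibitem{gj} P.~W. Goldberg and M.~R. Jerrum. Bounding the Vapnik-Chervonenkis
dimension of concept classes parameterized by real numbers. \emph{Machine
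Learning}, 18:131--148, 1995.

\bibitem{gor} Y.~Gordon. On Milman's inequality and random subspaces which
escape through a mesh in $\RR^n$. In \emph{Geometric Aspects of Functional
Analysis}, Lecture Notes in Math. 1317, pages 84--106. Springer, 1988.

\bibitem{gs} U.~Grenander and G.~Szeg\H{o}. \emph{Toeplitz Forms and Their
Applications}. University of California Press, 1958.

\bibitem{lt} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}.
Springer, 1991.

\bibitem{lee} A.~Lee. Centrohermitian and skew-centrohermitian matrices.
\emph{Linear Algebra Appl.}, 29:205--210, 1980.

\bibitem{lsl} H.~Li, P.~Stoica and J.~Li. Computationally efficient maximum
likelihood estimation of structured covariance matrices. \emph{IEEE Trans.
Signal Process.}, 47:1314--1323, 1999.

\bibitem{mbm} S.~Mei, Y.~Bai and A.~Montanari. The landscape of empirical risk
for nonconvex losses. \emph{Ann. Statist.}, 46:2747--2774, 2018.

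\bibitem{ms} M.~I. Miller and D.~L. Snyder. The role of likelihood and entropy
in incomplete-data problems: applications to estimating point-process
intensities and Toeplitz constrained covariances. \emph{Proc. IEEE},
75:892--907, 1987.

\bibitem{sid} Z.~\v Sid\'ak. Rectangular confidence regions for the means of
multivariate normal distributions. \emph{J. Amer. Statist. Assoc.},
62:626--633, 1967.

\bibitem{stz} B.~Sturmfels, S.~Timme and P.~Zwiernik. Estimating linear
covariance models with numerical nonlinear algebra. \emph{Algebraic
Statistics}, 11:31--52, 2020.

\bibitem{vch} J.~Vinogradova, R.~Couillet and W.~Hachem. Estimation of
Toeplitz covariance matrices in large dimensional regime with application to
source detection. \emph{IEEE Trans. Signal Process.}, 63:4903--4913, 2015.

\bibitem{war} H.~E. Warren. Lower bounds for approximation by nonlinear
manifolds. \emph{Trans. Amer. Math. Soc.}, 133:167--178, 1968.

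\bibitem{wen} J.~G. Wendel. A problem in geometric probability. \emph{Math.
Scand.}, 11:109--111, 1962.

\bibitem{zur} P.~Zwiernik, C.~Uhler and D.~Richards. Maximum likelihood
estimation for linear Gaussian covariance models. \emph{J. R. Stat. Soc.
Ser.~B}, 79:1269--1292, 2017.

\end{thebibliography}

\end{document}
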